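\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\catJ}{\mathcal{J}}
\newcommand{\catK}{\mathcal{K}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cj}[1]{{#1}^{\vee}}
\newcommand{\ub}{\bar{u}}
\newcommand{\vb}{\bar{v}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title[Free Monads in Double Categories]{Free Monads in Double Categories:\\ Necessary and Sufficient Conditions}
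\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a double category to admit the construction of free monads in the sense of Fiore, Gambino and Kock. Our main theorem shows that for a framed bicategory, with no further hypothesis, this property depends only on the horizontal 2-category, and it identifies the 2-categorical condition involved. This condition is strictly weaker than the sufficient one known before, but the two agree when there are local initial objects stable under precomposition. For arbitrary double categories, we characterize by a recursion principle the free monad constructions that leave objects and horizontal arrows unchanged. As an application, we show that the known hypotheses for spans and for polynomials, namely parametrized list objects and W-types, are necessary.
\end{abstract}

\maketitle

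\section*{Introduction}

A monad in a double category $\bbC$ is a monad in its horizontal 2-category $\catK$, but there are now two kinds of morphisms between monads. The horizontal ones are the monad maps of Street's formal theory~\cite{Street}, and the vertical ones include functors between internal categories. Fiore, Gambino and Kock~\cite{FGK1} organized these into a double category $\Mnd(\bbC)$, with a forgetful double functor $U$ to a double category $\End(\bbC)$ of endomorphisms. They say that $\bbC$ admits the construction of free monads when $U$ has a vertical left adjoint. Their main result~\cite[Theorem~3.7]{FGK1} deduces this from the existence of free monads in $\catK$, provided that $\bbC$ is a framed bicategory~\cite{Shulman} with local coproducts and suitable equalizers. In a sequel~\cite[Theorem~9.6]{FGK2}, they removed the assumptions on coproducts and equalizers and kept only half of the framing, namely a cofolding, which is a functorial choice of conjoints. To our knowledge this is the strongest result of its kind. Both theorems give sufficient conditions only.

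The simplest statement one could hope for is that $\bbC$ admits the construction of free monads if and only if $\catK$ does. We show that this fails in both directions, and we determine what replaces it. Let $\bbH(\catK)$ be $\catK$ regarded as a double category with only identity vertical arrows. Our main result, Theorem~\ref{thm:main}, states that \emph{a framed bicategory $\bbC$ admits the construction of free monads if and only if $\bbH(\catK)$ does}. The condition on $\bbH(\catK)$ is purely 2-categorical. It is strictly weaker than the condition on $\catK$ used in~\cite{FGK1,FGK2}, because the free monad map on an endomorphism map may have a different underlying 1-cell. We prove that this cannot happen if $\catK$ has local initial objects stable under precomposition, and so obtain in that case the converse of the earlier theorems. Without stability the converse is false, even under all the standing hypotheses of~\cite[Theorem~3.7]{FGK1}.

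For double categories that are not framed, examples show that no criterion in terms of $\catK$ alone exists. We do not characterize arbitrary left adjoints to $U$ in this generality. We do characterize, with no hypothesis on $\bbC$, the existence of a left adjoint that leaves objects and horizontal arrows unchanged, which is the kind constructed in~\cite{FGK1}. It is equivalent to a recursion principle for squares (Theorem~\ref{thm:list}). From this we derive a reduction to $\catK$ under a hypothesis strictly weaker than the existence of conjoints (Theorem~\ref{thm:restr}). For double categories of complete lattices, that hypothesis is also necessary.

We apply the main theorem to the two examples of~\cite{FGK1}. For every category $\catE$ with finite limits, the double category of spans in $\catE$ admits the construction of free monads if and only if the bicategory of spans does. When $\catE$ is a pretopos, this happens exactly when $\catE$ has parametrized list objects. Similarly, free monads in the double category of polynomials exist exactly when W-types do.

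The vertical part $U_0$ of $U$ has been studied recently on its own. A left adjoint to it is assumed in~\cite{GGV}, and is constructed in~\cite{ATV} for framed bicategories that have suitable local colimits or are locally presentable. Such an adjoint need not extend to a double adjunction (Remark~\ref{rmk:ab}). It does extend in the presence of right extensions and local equalizers, by an argument that we take from Kelly~\cite[\S22]{Kelly}. Our recursion principle is a double-categorical form of Staton's characterization of free monads~\cite[Theorem~6.1.5]{Staton} and of list objects in monoidal categories, which Fiore and Saville~\cite{FS} show to be free monoids. Example~\ref{ex:companions} uses the idea behind Kozen's separation of left-handed and right-handed Kleene algebras~\cite{Kozen}.

\subsection*{Plan of the paper.} Section~\ref{sec:prelim} fixes notation and recalls the definitions of~\cite{FGK1}. Section~\ref{sec:double} treats arbitrary double categories. Section~\ref{sec:framed} states the main theorem, applies it to spans and polynomials, and gives examples that delimit it. Section~\ref{sec:proof} contains its proof.

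\section{Monads in a double category}
\label{sec:prelim}

\subsection*{Notation and preliminaries.}
Throughout, $\bbC$ is a double category and $\catK$ is its horizontal 2-category. We write $\bbC_0$ for the category of objects and vertical arrows, and $\bbC_1$ for that of horizontal arrows and squares. As in~\cite{FGK1}, horizontal composition may be weak, and we suppress its coherence squares. Accordingly, double functors preserve horizontal composition and identities up to coherent invertible 2-cells. A square
\[
\xymatrix{
X \ar[r]^F \ar[d]_u \ar@{}[dr]|{\alpha} & Y \ar[d]^v \\
X' \ar[r]_{F'} & Y' }
\]
is written $\alpha : F \to F'$ and said to have \emph{sides} $(u,v)$. The set of these is $\Sq_{u,v}(F,F')$. A \emph{2-cell} is a square with identity sides. Horizontal composition is written by juxtaposition, in applicative order. Vertical composition is written $\circ$ and binds less tightly, so that the interchange law reads $\beta'\alpha' \circ \beta\alpha = (\beta'\circ\beta)(\alpha'\circ\alpha)$. A horizontal arrow also stands for its identity square, and $1_u$ is the horizontal identity square on a vertical arrow $u$.

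An \emph{endomorphism} $p = (X,P)$ is a horizontal arrow $P : X \to X$. Let $q = (Y,Q)$ and $p' = (X',P')$ be two more. A \emph{horizontal map} $f = (F,\phi) : p \to q$ consists of a horizontal arrow $F : X \to Y$ and a 2-cell $\phi : QF \to FP$. These compose by $(G,\psi)(F,\phi) = (GF, G\phi \circ \psi F)$. A \emph{vertical map} $(u,\ub) : p \to p'$ is a square $\ub : P \to P'$ with sides $(u,u)$; we say that it lies over $u$. An \emph{endomorphism square} $(F,\phi) \to (F',\phi')$ with sides $(u,\ub)$ and $(v,\vb)$ is a square $\alpha \in \Sq_{u,v}(F,F')$ such that
\begin{equation} \label{equ:square}
\alpha\ub \circ \phi = \phi' \circ \vb\alpha .
\end{equation}
These form the double category $\End(\bbC)$, whose horizontal 2-category is denoted $\End(\catK)$. A \emph{monad} is a monad in $\catK$, and we write $\eta$ and $\mu$ for every unit and multiplication. A horizontal or vertical map between monads is a \emph{monad map} if, respectively,
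\begin{align}
\phi \circ \eta F &= F\eta , & \phi \circ \mu F &= F\mu \circ \phi P \circ Q\phi , \label{equ:hor} \\
\ub \circ \eta &= \eta \circ 1_u , & \ub \circ \mu &= \mu \circ \ub\ub . \label{equ:ver}
\end{align}
Monads, monad maps and all endomorphism squares between them form $\Mnd(\bbC)$.

A \emph{$Q$-algebra} is a horizontal arrow $F : X \to Y$ with a 2-cell $k : QF \to F$, that is, a horizontal map $(X,1_X) \to (Y,Q)$. When $Q$ is a monad, it is an \emph{Eilenberg--Moore algebra} if this is a monad map. We use the following result, which generalizes Staton's.

\begin{thm}[{\cite[Theorem~1.1]{FGK1}}] \label{thm:staton}
Let $(Y,Q^*)$ be a monad, let $\iota : Q \to Q^*$ be a 2-cell, and put $\nu = \mu \circ \iota Q^*$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every monad $s$, the assignment $(F,\phi) \mapsto (F, \phi \circ \iota F)$ is an isomorphism from the category of horizontal monad maps $s \to (Y,Q^*)$ to that of horizontal maps $s \to (Y,Q)$.
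\item For every $F : X \to Y$, the 2-cell $\eta F$ exhibits $(Q^*F, \nu F)$ as the free $Q$-algebra on $F$.
\end{enumerate}
\end{thm}

The 2-category $\catK$ \emph{admits the construction of free monads} if such a pair $(Q^*,\iota)$ exists for every endomorphism $(Y,Q)$.

\subsection*{Free monads in a double category.}
The double category $\bbC$ \emph{admits the construction of free monads} if $U : \Mnd(\bbC) \to \End(\bbC)$ has a vertical left adjoint. We express this by universal arrows, as in~\cite[Remark~2.9]{FGK1}.

A vertical map $\iota_p : p \to p^*$ into a monad is \emph{universal} if every vertical map $a : p \to s$ into a monad equals $a^\sharp \circ \iota_p$ for a unique monad map $a^\sharp$. Let $f : p \to q$ be a horizontal map and $f^* : p^* \to q^*$ a horizontal monad map. An endomorphism square $\iota_f : f \to f^*$ with universal sides $(\iota_p,\iota_q)$ is \emph{universal} if
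\begin{equation} \label{equ:univ}
(-) \circ \iota_f : \Sq_{a^\sharp,b^\sharp}(f^*,g) \longrightarrow \Sq_{a,b}(f,g)
\end{equation}
is a bijection for every horizontal monad map $g : s \to t$ and all vertical maps $a : p \to s$ and $b : q \to t$. A vertical left adjoint to $U$ amounts to a choice of universal $\iota_p$ and $\iota_f$, for all $p$ and $f$, such that the identities $1_{\iota_p}$ and the horizontal composites $\iota_g \iota_f$ are again universal.

\begin{defn}
A vertical left adjoint to $U$ is \emph{over $\bbC_0$} if every $\iota_p$ lies over an identity. It is \emph{over $\bbC$} if, in addition, the square of $\bbC$ underlying each $\iota_f$ is an identity.
\end{defn}

The definition adopted in~\cite{FGK2} asks for an adjoint over $\bbC_0$. The proof of~\cite[Theorem~3.7]{FGK1} produces one over $\bbC$.

\begin{rmk} \label{rmk:HK}
Endomorphisms and monads in $\bbH(\catK)$ are those of $\bbC$, with only the vertical maps that lie over identities. Thus $\bbH(\catK)$ admits the construction of free monads when the following hold. Every $P$ generates a free monoid $P^*$ in $\catK(X,X)$. Every $f = (F,\phi)$ has a monad map $f^* = (F^*,\phi^*)$ and a 2-cell $\iota_f : F \to F^*$ for which~\eqref{equ:univ} is bijective whenever $a$ and $b$ are given by 2-cells. Finally, identities and composites of these universal 2-cells are universal. Since $a^\sharp$ and $a$ lie over the same arrow when $\iota_p$ lies over an identity, an adjoint over $\bbC_0$ restricts to an adjoint for $\bbH(\catK)$.
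\end{rmk}

\subsection*{Conjoints.}
A \emph{conjoint} of a vertical arrow $u : X \to X'$ is a horizontal arrow $\cj{u} : X' \to X$ with squares $\gamma \in \Sq_{u,1}(1_X,\cj{u})$ and $\beta \in \Sq_{1,u}(\cj{u},1_{X'})$ such that $\beta \circ \gamma = 1_u$ and $\gamma\beta = \id$. Companions $u_!$ are defined dually. A \emph{framed bicategory} is a double category with all companions and conjoints, and in that case $u_! \dashv \cj{u}$ in $\catK$~\cite[Theorem~4.1 and Proposition~5.3]{Shulman}. In any double category, conjoints of $u$ and $v$ give bijections
\begin{align}
(-) \circ F\gamma &: \Sq_{w,v}(F\cj{u},G) \longrightarrow \Sq_{w \circ u,v}(F,G), \label{equ:opcart} \\
\beta G \circ (-) &: \Sq_{u,w}(F,\cj{v}G) \longrightarrow \Sq_{u,v \circ w}(F,G), \label{equ:cart}
\end{align}
with inverses $\alpha \mapsto \alpha(1_w \circ \beta)$ and $\alpha \mapsto (\gamma \circ 1_w)\alpha$. In other words, $F\gamma$ is opcartesian and $\beta G$ is cartesian for $\bbC_1 \to \bbC_0 \times \bbC_0$. The next lemma is essentially in~\cite[Lemma~3.4]{FGK1} and~\cite{FGK2}.

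\begin{lem} \label{lem:conj}
Let $u$ have a conjoint. For a vertical map $a = (u,\ub) : p \to s$, put $\cj{a} = (\cj{u}, \gamma\ub\beta) : s \to p$.
\begin{enumerate}[(i)]
\item This is a bijection onto the horizontal maps $s \to p$ with underlying arrow $\cj{u}$. If $p$ and $s$ are monads, $a$ is a monad map if and only if $\cj{a}$ is.
\item The squares $\gamma$ and $\beta$ make $\cj{a}$ a conjoint of $a$ in $\End(\bbC)$.
\item Let $c : p' \to s'$ lie over $u$, and let $i : p \to p'$ and $j : s \to s'$ lie over identities. The identity of $\cj{u}$ is an endomorphism square $\cj{a} \to \cj{c}$ with sides $(j,i)$ if and only if $c \circ i = j \circ a$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{equ:opcart} and~\eqref{equ:cart}, the assignment $x \mapsto \tilde{x} = \gamma x \beta$ is a bijection from $\Sq_{u,u}(P,S)$ to the 2-cells $P\cj{u} \to \cj{u}S$. It is natural with respect to 2-cells in $P$ and $S$, which gives (iii). It sends $1_u$ to the identity, and $\widetilde{xy} = \tilde{x}S' \circ P\tilde{y}$ for $x : P \to S$ and $y : P' \to S'$. So it turns~\eqref{equ:ver} into~\eqref{equ:hor}, which gives (i). For (ii), the two instances of~\eqref{equ:square} are $\gamma x = \tilde{x} \circ P\gamma$ and $\beta S \circ \tilde{x} = x\beta$ with $x = \ub$. Both follow from $\beta \circ \gamma = 1_u$.
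\end{proof}

\section{Free monads in an arbitrary double category}
\label{sec:double}

\subsection*{A characterization of free monads.}
We strengthen condition (ii) of Theorem~\ref{thm:staton} by testing it against all squares.

\begin{defn} \label{def:list}
A \emph{list arrow} for an endomorphism $(Y,Q)$ is a horizontal arrow $Q^* : Y \to Y$ with 2-cells $\eta : 1_Y \to Q^*$ and $\nu : QQ^* \to Q^*$ having the following property. For every vertical map $(v,\vb) : (Y,Q) \to (Y',Q')$, every $Q'$-algebra $(G,k)$ and every $\alpha \in \Sq_{u,v}(F,G)$, there is a unique $h \in \Sq_{u,v}(Q^*F,G)$ such that
\begin{equation} \label{equ:rec}
h \circ \eta F = \alpha , \qquad h \circ \nu F = k \circ \vb h .
\end{equation}
\end{defn}

\begin{thm} \label{thm:list}
For every double category $\bbC$, the following are equivalent.
\begin{enumerate}[(i)]
\item $U$ has a vertical left adjoint over $\bbC$.
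\item Every endomorphism has a list arrow.
\end{enumerate}
When they hold, $\catK$ admits the construction of free monads.
\end{thm}

\begin{proof}
Assume (i), and write $(F,\phi)^* = (F,\phi^*)$. Let $\epsilon : 1_X^* \to 1_X$ be the monad map extending the identity of $1_X$. For a $Q$-algebra $(F,k)$, put $\hat{k} = F\epsilon \circ k^* : Q^*F \to F$. This is the structure of the composite monad map $(F,k^*)(1_X,\epsilon)$, so it is an Eilenberg--Moore structure. Moreover $\hat{k} \circ \iota F = F\epsilon \circ F\iota \circ k = k$. Now let $(G,l)$ be an Eilenberg--Moore algebra for a monad $(Y',T)$, let $(v,\vb) : (Y,Q) \to (Y',T)$ be a vertical map, and let $h \in \Sq_{u,v}(F,G)$. We claim that
\begin{equation} \label{equ:claim}
h \circ k = l \circ \vb h \quad \Longrightarrow \quad h \circ \hat{k} = l \circ \vb^\sharp h .
\end{equation}
Indeed, the premise says that $h$ is an endomorphism square $(F,k) \to (G,l)$ with sides $(u,1_u)$ and $(v,\vb)$. By~\eqref{equ:univ}, it is also a square $(F,k^*) \to (G,l)$ with sides $(u, 1_u \circ \epsilon)$ and $(v,\vb^\sharp)$. This is the conclusion.

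Put $\nu = \mu \circ \iota Q^*$. Applying~\eqref{equ:claim} with $h$ the identity of $Q^*F$, $k = \nu F$, $l = \mu F$ and $\vb = \iota$ gives $\widehat{\nu F} = \mu F$. Take data as in Definition~\ref{def:list}, and let $w = (\iota \circ \vb)^\sharp : Q^* \to Q'^*$. If $h$ satisfies~\eqref{equ:rec}, then $h \circ \nu F = \hat{k} \circ (\iota \circ \vb)h$. So~\eqref{equ:claim} gives $h \circ \mu F = \hat{k} \circ wh$, and precomposing with $Q^*\eta F$ gives $h = \hat{k} \circ w\alpha$. This proves uniqueness. Conversely, $h = \hat{k} \circ w\alpha$ satisfies $h \circ \eta F = \hat{k} \circ \eta G \circ \alpha = \alpha$ and
\[
h \circ \nu F = \hat{k} \circ \mu G \circ (\iota \circ \vb) w \alpha = \hat{k} \circ Q'^*\hat{k} \circ (\iota \circ \vb) w \alpha = \hat{k} \circ (\iota \circ \vb) h = k \circ \vb h .
\]
Hence (ii) holds.

\smallskip

Assume (ii). Taking $u$ and $(v,\vb)$ to be identities shows that $(Q^*F,\nu F)$ is the free $Q$-algebra on $F$. Let $\mu : Q^*Q^* \to Q^*$ be the algebra morphism with $\mu \circ \eta Q^* = \id$. The algebra morphisms $\mu \circ Q^*\eta$ and $\id$ both restrict to $\eta$ on generators, and $\mu \circ \mu Q^*$ and $\mu \circ Q^*\mu$ both restrict to $\mu$. So $Q^*$ is a monad. For $\iota = \nu \circ Q\eta$ we have $\mu \circ \iota Q^* = \nu \circ Q\mu \circ Q\eta Q^* = \nu$. Thus $\catK$ admits the construction of free monads.

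We show that $(1_Y,\iota)$ is universal. Let $(v,\vb) : (Y,Q) \to (Y',T)$ be a vertical map into a monad. Using the $T$-algebra $(T,\mu)$, define $\vb^\sharp : Q^* \to T$ by
\begin{equation} \label{equ:sharp}
\vb^\sharp \circ \eta = \eta \circ 1_v , \qquad \vb^\sharp \circ \nu = \mu \circ \vb \vb^\sharp .
\end{equation}
Every monad map extending $\vb$ satisfies these equations, so there is at most one. We have $\vb^\sharp \circ \iota = \mu \circ \vb(\eta \circ 1_v) = \vb$. The squares $\vb^\sharp \circ \mu$ and $\mu \circ \vb^\sharp\vb^\sharp$ both solve~\eqref{equ:rec} for $F = Q^*$, $\alpha = \vb^\sharp$ and $k = \mu$. For the first, use $\mu \circ \nu Q^* = \nu \circ Q\mu$; for the second, use the unit and associativity laws of $T$. They are therefore equal, and $\vb^\sharp$ is a monad map.

Let $f = (F,\phi) : (X,P) \to (Y,Q)$. By Theorem~\ref{thm:staton} there is a unique monad map $f^* = (F,\phi^*) : (X,P^*) \to (Y,Q^*)$ with $\phi^* \circ \iota F = F\iota \circ \phi$. This equation says that the identity of $F$ is an endomorphism square $\iota_f : f \to f^*$. By uniqueness, $f \mapsto f^*$ preserves identities and composites. From~\eqref{equ:hor} we get
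\begin{equation} \label{equ:phinu}
\phi^* \circ \nu F = F\nu \circ \phi P^* \circ Q\phi^* .
\end{equation}
It remains to prove that $\iota_f$ is universal. Let $(F',\phi') : (X',S) \to (Y',T)$ be a monad map, and let $\alpha : f \to (F',\phi')$ have sides $(u,\ub)$ and $(v,\vb)$. We must show that
\[
h_1 = \alpha\ub^\sharp \circ \phi^* \quad \text{and} \quad h_2 = \phi' \circ \vb^\sharp\alpha
\]
are equal. We adapt the calculation of~\cite[\S4]{FGK1}. Make $F'S$ a $T$-algebra by $k = F'\mu \circ \phi' S$. By the unit axioms, $h_1 \circ \eta F = F'\eta \circ \alpha = h_2 \circ \eta F$. By~\eqref{equ:phinu}, \eqref{equ:sharp} and~\eqref{equ:square},
\begin{align*}
h_1 \circ \nu F &= F'\mu \circ \alpha\ub\ub^\sharp \circ \phi P^* \circ Q\phi^* \\
&= F'\mu \circ \phi' S \circ \vb\alpha\ub^\sharp \circ Q\phi^* = k \circ \vb h_1 .
\end{align*}
By~\eqref{equ:sharp} and~\eqref{equ:hor},
\[
h_2 \circ \nu F = \phi' \circ \mu F' \circ \vb\vb^\sharp\alpha = k \circ T\phi' \circ \vb\vb^\sharp\alpha = k \circ \vb h_2 .
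\]
So $h_1$ and $h_2$ solve the same instance of~\eqref{equ:rec}, and $h_1 = h_2$.
\end{proof}

\subsection*{Reduction to the horizontal 2-category.}
A \emph{restriction} of $G$ along $(w,v)$ is a square $\rho : R \to G$ with sides $(w,v)$ such that, for every $H$, composition with $\rho$ is a bijection from the 2-cells $H \to R$ to $\Sq_{w,v}(H,G)$.

\begin{defn}
A double category has \emph{enough restrictions} if, whenever some $\Sq_{u,v}(F,G)$ is non-empty, we can write $u = w \circ z$ so that $z$ has a conjoint and $G$ has a restriction along $(w,v)$.
\end{defn}

If all conjoints exist, we can take $z = u$ and $R = \cj{v}G$. So the next theorem contains~\cite[Theorem~9.6]{FGK2}.

\begin{thm} \label{thm:restr}
Let $\bbC$ have enough restrictions. Then $U$ has a vertical left adjoint over $\bbC$ if and only if $\catK$ admits the construction of free monads.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:list}, it suffices to show that a free monad $Q^*$ in $\catK$ is a list arrow. Given data as in Definition~\ref{def:list}, choose $u = w \circ z$ and a restriction $\rho : R \to G$. For every $H$, the assignment $x \mapsto \rho \circ x \circ H\gamma$ is a bijection from the 2-cells $H\cj{z} \to R$ to $\Sq_{u,v}(H,G)$, by~\eqref{equ:opcart}. Let $x_0$ correspond to $\alpha$, and let $r : QR \to R$ be the 2-cell with $\rho \circ r = k \circ \vb\rho$. If $x$ corresponds to $h$, then the squares $h \circ \eta F$, $h \circ \nu F$ and $k \circ \vb h$ correspond to $x \circ \eta F\cj{z}$, $x \circ \nu F\cj{z}$ and $r \circ Qx$. So~\eqref{equ:rec} says that $x : Q^*F\cj{z} \to R$ is an algebra morphism extending $x_0$. There is exactly one such $x$.
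\end{proof}

\begin{examp}
Take commutative rings as objects and homomorphisms as vertical arrows. Let the horizontal arrows $A \to A$ be the $A$-modules, composed by tensor product, with no other horizontal arrows. The squares have equal sides and are the semilinear maps. A homomorphism between distinct rings has neither a companion nor a conjoint, but restriction of scalars provides enough restrictions. Tensor algebras are free monads in $\catK$, so Theorem~\ref{thm:restr} applies.
\end{examp}

Let $\catJ$ be any subcategory of the category of complete lattices and monotone maps. Let $\bbL_\catJ$ be the double category with vertical category $\catJ$, all monotone maps as horizontal arrows, and a unique square $F \to G$ with sides $(u,v)$ when $vF \leq Gu$. It has all companions. It has all conjoints exactly when the arrows of $\catJ$ preserve all joins. Its horizontal 2-category always admits the construction of free monads: $Q^*y$ is the least $z \geq y$ with $Qz \leq z$. In this family the hypothesis of Theorem~\ref{thm:restr} is optimal.

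\begin{prop} \label{prop:lattices}
For $\bbC = \bbL_\catJ$, the following are equivalent.
\begin{enumerate}[(i)]
\item $U$ has a vertical left adjoint over $\bbC$.
\item Every arrow of $\catJ$ preserves non-empty joins.
\item $\bbC$ has enough restrictions.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (ii) and let $vF \leq Gu$. The set $\{ y \mid vy \leq Gux \}$ contains $Fx$, so its join $Rx$ belongs to it. Then $R$ is a restriction of $G$ along $(u,v)$, and (iii) holds. Theorem~\ref{thm:restr} shows that (iii) implies (i).

Assume (i). Let $v : Y \to Y'$ be in $\catJ$, let $m \in Y'$, and suppose that $D = \{ y \mid vy \leq m \}$ is non-empty. For (ii), it suffices to show that $D$ has a greatest element. Define $Q'y' = m$ if $y' \leq m$, and $Q'y' = \top$ otherwise. Every monotone $Q : Y \to Y$ with $Q(D) \subseteq D$ satisfies $vQ \leq Q'v$. Apply Definition~\ref{def:list} with $u = v$, with $F$ constant at some $d \in D$, and with $G$ constant at $m$. We obtain an element $z = Q^*d$ of $D$ with $d \leq z$ and $Qz \leq z$. Taking $Q$ constant shows that $D$ is directed.

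If $D$ has no greatest element, it thus has no maximal one. By transfinite recursion, it contains a well-ordered chain $C$ with no upper bound in $D$. Let $Qy$ be the least element of $C$ that is not below $y$, or $\top$ if there is none. Then $Q$ is monotone and $Q(D) \subseteq D$, but no $z \in D$ satisfies $Qz \leq z$. This is a contradiction.
\end{proof}

\section{Free monads in a framed bicategory}
\label{sec:framed}

\subsection*{The main theorem.}
We say that $\catK$ has \emph{stable local initial objects} if every $Y$ has an arrow $0_Y : Y \to Y$ such that $0_Y F$ is initial in $\catK(X,Y)$ for all $F : X \to Y$. We say that $\catK$ has \emph{right extensions} if each functor $(-)F : \catK(Y,Y) \to \catK(X,Y)$ has a right adjoint. We write $U_0 : \Mnd(\bbC)_0 \to \End(\bbC)_0$ for the vertical part of $U$.

\begin{thm} \label{thm:main}
Let $\bbC$ be a framed bicategory with horizontal 2-category $\catK$.
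\begin{enumerate}[(i)]
\item $\bbC$ admits the construction of free monads if and only if $\bbH(\catK)$ does.
\item Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\catK$ has stable local initial objects;
\item every horizontal map is isomorphic to a composite $l\,(R,\phi)$, where $l$ is a left adjoint in $\End(\catK)$ and $R$ is a right adjoint in $\catK$;
\item $\catK$ has right extensions and its hom-categories have equalizers.
\end{enumerate}
Then $\bbC$ admits the construction of free monads if and only if $\catK$ does.
\item In case (c), this is also equivalent to $U_0$ having a left adjoint.
\end{enumerate}
\end{thm}

If $\catK$ admits the construction of free monads, so does $\bbH(\catK)$, by Theorem~\ref{thm:restr}. Hence (i) contains~\cite[Theorem~3.7]{FGK1}. For the definition used in~\cite{FGK2}, we have exact criteria without a framing.

\begin{thm} \label{thm:normal}
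Let $\bbC$ be a double category.
\begin{enumerate}[(i)]
\item Suppose that $\bbC$ has all conjoints. Then $U$ has a vertical left adjoint over $\bbC_0$ if and only if $\bbH(\catK)$ admits the construction of free monads and the 2-cell $\iota_f$ is invertible whenever the arrow underlying $f$ is a conjoint.
\item Suppose that $\catK$ has stable local initial objects. Then $U$ has a vertical left adjoint over $\bbC_0$ if and only if every endomorphism has a list arrow.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}. We first apply Theorem~\ref{thm:main} to the framed bicategories $\Span_\catE$ and $\Poly_\catE$ of~\cite[Examples~2.1 and~2.2]{FGK1}.

\subsection*{Spans and polynomials.}
A \emph{parametrized list object} on $A \in \catE$ is an object $L$ with maps $1 \to L$ and $A \times L \to L$ that make $L \times B$ the free $(A \times -)$-algebra on $B$, for every $B$. A locally cartesian closed category has \emph{W-types} if all its polynomial endofunctors have initial algebras. By~\cite[Proposition~1.6]{FGK1}, the bicategory of spans in a pretopos with parametrized list objects admits the construction of free monads. So does the bicategory of polynomials in a locally cartesian closed category with finite disjoint coproducts and W-types.

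\begin{prop} \label{prop:examples} \, \hfill
\begin{enumerate}[(i)]
\item Let $\catE$ have finite limits. The double category $\Span_\catE$ admits the construction of free monads if and only if its horizontal bicategory does, and in that case $\catE$ has parametrized list objects.
\item If $\catE$ is a pretopos, $\Span_\catE$ admits the construction of free monads if and only if $\catE$ has parametrized list objects.
\item If $\catE$ is locally cartesian closed with finite disjoint coproducts, $\Poly_\catE$ admits the construction of free monads if and only if $\catE$ has W-types.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), we verify condition (b) of Theorem~\ref{thm:main}. Let $(F,\phi) : (X,P) \to (Y,Q)$, where $F$ is the span $X \xleftarrow{\sigma} Z \xrightarrow{\tau} Y$, so that $F \cong \tau_! \cj{\sigma}$. The apex of $QF$ is $W = Z \times_Y Q$, and $\phi$ is a map $(\phi_1,\phi_2) : W \to P \times_X Z$. Let $M$ be the span $Z \xleftarrow{\pi_1} W \xrightarrow{\phi_2} Z$. The same map $\phi$ defines a 2-cell $M\cj{\sigma} \to \cj{\sigma}P$. The spans $Q\tau_!$ and $\tau_! M$ both have apex $W$, and their legs agree because $\phi$ is a map of spans. This gives an invertible 2-cell $\psi : Q\tau_! \to \tau_! M$, and
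\[
(F,\phi) \cong (\tau_!,\psi)(\cj{\sigma},\phi) .
\]
Here $\cj{\sigma}$ is a right adjoint. By doctrinal adjunction~\cite{KellyDoc}, $(\tau_!,\psi)$ is a left adjoint in $\End(\catK)$: its right adjoint is $\cj{\tau}$, equipped with the mate of $\psi^{-1}$. This proves the equivalence. The monoidal category $\catK(1,1)$ is $(\catE,\times)$, so Theorem~\ref{thm:staton}(ii) with $X = Y = 1$ provides parametrized list objects. Item (ii) follows from (i) and the result recalled above.

For (iii), the polynomials $Y \leftarrow 0 \to 0 \to Y$ are stable local initial objects, since the initial object of $\catE$ is strict. By Theorem~\ref{thm:main}(ii), we may work in the horizontal bicategory, where sufficiency was recalled above. For necessity, note that $\catK(0,1) \simeq \catE$, and that composition with a polynomial $Q : 1 \to 1$ acts on this category as the associated polynomial functor. The free $Q$-algebra on the initial object is an initial algebra.
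\end{proof}

\begin{rmk} \label{rmk:ab}
For $\Span_\Ab$, the functor $U_0$ has a left adjoint. Indeed, categories in $\Ab$ are the same as reflexive graphs, and the free one on $(Y,Q)$ has $Y \oplus Q$ as its group of arrows. But $\Ab$ has no parametrized list object on $0$. Such an $L$ would be the initial group with an endomorphism, so $L = 0$, whereas the free group with an endomorphism on $\mathbb{Z}$ is $\mathbb{Z}[x]$. Thus $\Span_\Ab$ does not admit the construction of free monads, and Theorem~\ref{thm:main}(iii) fails without its hypothesis.
\end{rmk}

\subsection*{Counterexamples.}
The first example satisfies all the standing hypotheses of~\cite[Theorem~3.7]{FGK1} and refutes its converse. It shows that the condition in Theorem~\ref{thm:main}(i) is strictly weaker than the earlier one, and that stability cannot be omitted from (a).

\begin{examp} \label{ex:converse}
Let $\catK$ be the following sub-2-category of the 2-category of categories. Its only object is $\Ab$. Its 1-cells are the identity $1$ and the constant functors, which we identify with abelian groups. Its 2-cells are the identity of $1$, the homomorphisms, and the zero transformations $! : 1 \to A$. The hom-category is $\Ab$ with a strict initial object adjoined, so it has coproducts and equalizers. The double category $\bbC = \bbH(\catK)$ is framed, and its source and target functors preserve equalizers trivially.

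If a group $A$ is a monad, the unit laws give $\mu = \id$ and $\mu \circ 0 = \id$, so $A = 0$. Hence the monads are $1$ and $0$. Between a monad and any 1-cell there is at most one 2-cell in each direction. It follows that free monoids exist, with $1^* = 1$ and $A^* = 0$. The free algebra on $\mathbb{Z}$ for the endomorphism $1$ is $\mathbb{Z}[x]$, which is not of the form $T\mathbb{Z}$ for a monad $T$. So $\catK$ does not admit the construction of free monads.

We show that $\bbC$ does. The horizontal monad maps $(F,\phi) : S \to T$ are as follows. If $F = 1$, then $\phi$ is the 2-cell $T \to S$, when this exists. If $F$ is a group, the unit axiom forces $\phi = \id$ when $T = 1$, and $F = 0$ when $T = 0$; these are indeed monad maps. Every 2-cell $\alpha$ from such a monad map to another monad map satisfies~\eqref{equ:square}, whichever vertical monad maps are its sides. For $T = 1$ this is the unit axiom, and for $T = 0$ the domain of the equation is $0$.

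Let $f = (F,\phi) : P \to Q$. If $F = 1$, then $\phi : Q \to P$ induces $Q^* \to P^*$. We put $F^* = 1$ and $\iota_f = \id$, which is universal by the preceding paragraph. If $F$ is a group, let $e_f = \phi \circ {!}F : F \to F$, and let $\iota_f : F \to F^*$ be the cokernel of $\id - e_f$. When $Q$ is a group, $e_f = 0$ and so $F^* = 0$. Thus $F^*$ is a monad map $P^* \to Q^*$ in a unique way. The 2-cell $\iota_f$ satisfies~\eqref{equ:square}, which reads $\iota_f \circ \phi = \iota_f$ if $Q = 1$ and has codomain $0$ otherwise. If $\alpha$ is an endomorphism square from $f$ to a monad map, precomposing~\eqref{equ:square} with ${!}F$ gives $\alpha \circ e_f = \alpha$. So $\alpha$ factors uniquely through $\iota_f$, and $\iota_f$ is universal.

Finally, let $g = (G,\psi)$ be composable with $f$. If $G$ is a group, then $e_{gf} = e_g$ and $\iota_g\iota_f = \iota_g$. If $G = 1$ and $F$ is a group, then $e_{gf} = e_f$ and $\iota_g\iota_f = \iota_f$. If $G = F = 1$, all three 2-cells are identities. In each case $\iota_g\iota_f = \iota_{gf}$, and identities are clearly preserved.
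\end{examp}

The remaining examples show that neither half of the framing suffices for Theorem~\ref{thm:main}(i).

\begin{examp} \label{ex:companions}
Let $\catJ$ have the objects $A = \{0 < 1 < \dots < \omega\}$ and $B = \{0 < 1\}$ and one non-identity arrow $v : A \to B$, with $v(n) = 0$ for finite $n$ and $v(\omega) = 1$. Then $\bbC = \bbL_\catJ$ has companions and local coproducts. The category $\bbC_1$ is a preorder, so it has equalizers and every functor preserves them. Both $\catK$ and $\bbH(\catK)$ admit the construction of free monads.

Nevertheless $U_0$ has no left adjoint. Let $Q$ be the successor map on $A$, with $Q\omega = \omega$. The only monad on $A$ above $Q$ is the constant map $T$ with value $\omega$. There is no vertical arrow $B \to A$, so a universal vertical map out of $(A,Q)$ must be the map to $(A,T)$. Since $vQ = v$, we have a vertical map $(A,Q) \to (B,1)$. It does not extend to $(A,T)$, because $vT \not\leq v$.
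\end{examp}

\begin{examp}
Let $\bbC$ have sets as objects, functions as horizontal arrows, functions $X' \to X$ as vertical arrows $X \to X'$, and commutative squares. It has all conjoints, and its monads are the identities. Sending $(X,P)$ to the set of fixed points of $P$, and a horizontal map to its restriction to fixed points, defines a vertical left adjoint to $U$. But $\bbH(\catK)$ does not admit the construction of free monads, since a non-identity $P$ has no 2-cell to a monad.
\end{examp}

\section{Proof of the Main Theorem}
\label{sec:proof}

Suppose that $U$ has a vertical left adjoint over $\bbC_0$; for a double category of the form $\bbH(\catK)$, every adjoint is of this kind. The square of $\bbC$ underlying $\iota_f$ is then a 2-cell $F \to F^*$, and we call $f$ \emph{rigid} if it is invertible. In that case, we can transport the structure of $f^*$ along it and make it an identity. In particular, if all horizontal maps are rigid, there is an adjoint over $\bbC$.

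For a 2-cell $\theta : Q \to P$ between endomorphisms of $X$, write $[\theta]$ for the horizontal map $(1_X,\theta) : (X,P) \to (X,Q)$. Note that $[\theta'](F,\phi)[\theta] = (F, F\theta \circ \phi \circ \theta' F)$.

\begin{lem} \label{lem:rigid}
Let $U$ have a vertical left adjoint over $\bbC_0$.
\begin{enumerate}[(i)]
\item Rigid maps are closed under isomorphism and composition.
\item If the arrow underlying $f$ is a conjoint, then $f$ is rigid.
\item A composite $[\theta'] f [\theta]$ is rigid if and only if $f$ is.
\item Left and right adjoints in $\End(\catK)$ are rigid.
\item If $R$ is a right adjoint in $\catK$, then every $(R,\phi)$ is rigid.
\item If $\catK$ has stable local initial objects, every horizontal map is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) holds because $\iota_f$ is natural in $f$, and $\iota_{gf}$ agrees with $\iota_g\iota_f$ up to an invertible 2-cell.

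For (ii), Lemma~\ref{lem:conj} shows that $f$ is a conjoint in $\End(\bbC)$ of a vertical map $a$ over some $u$. Double functors preserve conjoints, and the image of $a$ under the left adjoint again lies over $u$. So $F^*$ is a conjoint of $u$, with structure square $\gamma^* : 1_X \to F^*$, and naturality gives $\iota_f \circ \gamma = \gamma^*$. Both $\gamma$ and $\gamma^*$ are opcartesian with sides $(u,1)$, so $\iota_f$ is invertible.

For (iii), the maps $[\theta]$ and $[\theta']$ are rigid by (ii), since $1_X$ is a conjoint of the vertical identity. We may take their 2-cells $\iota$ to be identities of identity arrows. Then $\iota_{[\theta']}\,\iota_f\,\iota_{[\theta]}$ has the same underlying 2-cell as $\iota_f$.

For (iv), let $l \dashv r$ have underlying adjunction $L \dashv R$, with unit $n$ and counit $e$. Its image gives an adjunction $L^* \dashv R^*$, whose unit and counit satisfy $\iota_r\iota_l \circ n = n^*$ and $e^* \circ \iota_l\iota_r = e$. By the triangle identities,
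\[
Re^* \circ R\iota_l R^* \circ nR^* \qquad \text{and} \qquad e^*L \circ L^*\iota_r L \circ L^*n
\]
are inverse to $\iota_r$ and $\iota_l$, respectively.

For (v), let $(R,\phi) : (X,P) \to (Y,Q)$ and $L \dashv R$, with unit $n$ and counit $e$. Consider
\[
r = (R, RP^*e) : (X,P^*) \to (Y,RP^*L) .
\]
By a triangle identity, every horizontal map $(R,\psi) : (X,P^*) \to (Y,Q')$ equals $[\psi L \circ Q'n]\,r$. By (iii), either all such maps are rigid or none is. One of them is $(R,\id)[\eta]$, where $(R,\id) : (X,1_X) \to (Y,1_Y)$ is right adjoint to $(L,\id)$. This one is rigid by (iii) and (iv). Another is $(R,\phi)[\iota]$, where $\iota : P \to P^*$. Hence $(R,\phi)$ is rigid, by (iii).

For (vi), we may restrict to $\bbH(\catK)$ by Remark~\ref{rmk:HK}. Let $f = (F,\phi) : (X,P) \to (Y,Q)$, and let $f_0 : (X,0_X) \to (Y,0_Y)$ be the unique horizontal map with underlying arrow $F$. Since $0_Y F$ is initial, we have $[!]f = f_0[!]$. By (iii), it suffices to show that $f_0$ is rigid. The 2-cell $0_X \to 1_X$ is a universal vertical map, because $1_X$ is the initial monad on $X$. Let $g = (G,\psi)$ be a monad map between monads on $X$ and $Y$. Every 2-cell $F \to G$ is an endomorphism square $f_0 \to g$, again since $0_Y F$ is initial. By the unit axiom for $g$, it is also a square $(F,\id) \to g$ with sides the units. So the identity of $F$ is a universal square $f_0 \to (F,\id)$. Universal squares are unique up to isomorphism, so $f_0$ is rigid.
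\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Item (ii) follows from Lemma~\ref{lem:rigid}(vi) and Theorem~\ref{thm:list}. Necessity in (i) follows from Remark~\ref{rmk:HK} and Lemma~\ref{lem:rigid}(ii).

For sufficiency, choose $\iota_p$ and $\iota_f$ for $\bbH(\catK)$, with $\iota_f$ an identity 2-cell whenever the arrow underlying $f$ is a conjoint. We show that they remain universal for $\bbC$. This suffices, since the squares $1_{\iota_p}$ and $\iota_g\iota_f$ are isomorphic to chosen ones. For a monad $s$, let $\epsilon : s^* \to s$ be the monad map over the identity with $\epsilon \circ \iota_s = 1$.

Let $a : p \to s$ be a vertical map over $u$ into a monad. The monad map $(\cj{a})^* : s^* \to p^*$ has underlying arrow $\cj{u}$. By Lemma~\ref{lem:conj}(i), it equals $\cj{c}$ for a vertical monad map $c : p^* \to s^*$ over $u$. Lemma~\ref{lem:conj}(iii), applied to $\iota_{\cj{a}}$, gives $c \circ \iota_p = \iota_s \circ a$. So $a^\sharp = \epsilon \circ c$ is a monad map extending $a$. Let $d : p^* \to s$ be another. The identity of $\cj{u}$ is then an endomorphism square $\cj{a} \to \cj{d}$ with sides $(1,\iota_p)$. Since $\iota_{\cj{a}}$ is universal for $\bbH(\catK)$, this identity is also a square $\cj{c} \to \cj{d}$ with sides $(\epsilon,1)$. Hence $d = \epsilon \circ c$, and $\iota_p$ is universal.

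Now take $f : p \to q$, $g : s \to t$, $a$ and $b$ as in~\eqref{equ:univ}, and let $c$ be as above. By Lemma~\ref{lem:conj}, $\End(\bbC)$ has conjoints and $g' = \cj{(b^\sharp)} g : s \to q^*$ is a monad map. Consider the following diagram of sets of endomorphism squares:
\[
\xymatrix@C=14ex{
\Sq_{\epsilon,1}(f^*\cj{c}, g') \ar[r]^{(-) \circ \iota_f \iota_{\cj{a}}} \ar[d]_{(-) \circ f^*\gamma} & \Sq_{1,\iota_q}(f\cj{a}, g') \ar[d]^{(-) \circ f\gamma} \\
\Sq_{a^\sharp,1}(f^*, g') \ar[r]^{(-) \circ \iota_f} \ar[d]_{\beta g \circ (-)} & \Sq_{a,\iota_q}(f, g') \ar[d]^{\beta g \circ (-)} \\
\Sq_{a^\sharp,b^\sharp}(f^*, g) \ar[r]^{(-) \circ \iota_f} & \Sq_{a,b}(f, g) . }
\]
The lower part clearly commutes. The upper part commutes because $\iota_f\cj{u} \circ F\gamma = F^*\gamma \circ \iota_f$ in $\bbC$. The vertical functions are bijections, by~\eqref{equ:opcart} and~\eqref{equ:cart} in $\End(\bbC)$. The top row involves only squares of $\bbH(\catK)$, and it is a bijection because the composite $\iota_f\iota_{\cj{a}}$ is universal there. So the bottom row is a bijection.
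\end{proof}

\begin{lem} \label{lem:normalize}
Let $\bbC$ be a framed bicategory. If $U_0$ has a left adjoint, the universal vertical maps can be chosen over identities. If $U$ has a vertical left adjoint, it has one over $\bbC_0$.
\end{lem}

\begin{proof}
By~\cite[Proposition~3.3]{FGK1}, the categories $\Mnd(\bbC)_0$ and $\End(\bbC)_0$ are fibered over $\bbC_0$, and $U_0$ preserves cartesian maps. Let $\iota_p : p \to p^*$ be universal, lying over $i$, and let $c_p : p^\dagger \to p^*$ be a cartesian lift of $i$ in $\Mnd(\bbC)_0$. Then $\iota_p = c_p \circ j_p$ for some $j_p$ over the identity. Let $j_p^\sharp : p^* \to p^\dagger$ lie over $r$. From $j_p^\sharp \circ \iota_p = j_p$ we get $r \circ i = 1$. Universality gives $c_p \circ j_p^\sharp = 1$, so $i \circ r = 1$. Thus $c_p$ is cartesian over an isomorphism, hence invertible, and $j_p$ is universal.

For $f : p \to q$, put $f^\dagger = \cj{c_q} f^* \cj{(c_p^{-1})}$ in $\Mnd(\bbC)$. The squares $f^* \to f^*\cj{(c_p^{-1})} \leftarrow f^\dagger$ given by $\gamma$ and $\beta$ are opcartesian and cartesian, respectively, with invertible sides. So they are invertible, and they yield an isomorphism $\xi_f : f^* \to f^\dagger$ with sides $(c_p^{-1},c_q^{-1})$. The squares $\xi_f \circ \iota_f$ are universal and have sides $(j_p,j_q)$. Their horizontal composites $\xi_g\xi_f \circ \iota_g\iota_f$ are universal, and so are the identities $1_{j_p} = 1_{c_p^{-1}} \circ 1_{\iota_p}$.
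\end{proof}

The last lemma is Kelly's argument~\cite[\S22]{Kelly}, carried out in a 2-category.

\begin{lem} \label{lem:kelly}
Let $\catK$ have right extensions, and equalizers in its hom-categories. Then a free monoid $\iota : Q \to Q^*$ in $\catK(Y,Y)$ satisfies the conditions of Theorem~\ref{thm:staton}.
\end{lem}

\begin{proof}
Write $\langle F,- \rangle$ for the right adjoint of $(-)F$. Then $\langle F,F \rangle$ is a monoid, and monoid morphisms $Q^* \to \langle F,F \rangle$ correspond to Eilenberg--Moore structures on $F$. So every $Q$-algebra $(F,k)$ has a unique Eilenberg--Moore structure $\hat{k}$ with $\hat{k} \circ \iota F = k$. Let $h : (F,k) \to (G,l)$ be a morphism of $Q$-algebras. Let $m : E \to Q^*$ be the equalizer of the transposes $Q^* \to \langle F,G \rangle$ of $h \circ \hat{k}$ and $\hat{l} \circ Q^*h$. A 2-cell $x$ into $Q^*$ factors through $m$ if and only if
\[
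h \circ \hat{k} \circ xF = \hat{l} \circ xh .
\]
This holds for $x = \eta$ and $x = \iota$. It holds for $x = \mu \circ mm$ by associativity of the two actions and two uses of the case $x = m$. So $m$ is a submonoid through which $\iota$ factors. By freeness it has a section, and so it is invertible. Hence $h$ is a morphism of Eilenberg--Moore algebras. Restriction along $\iota$ is thus an isomorphism between the two categories of algebras, which gives Theorem~\ref{thm:staton}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), suppose that $\bbC$ admits the construction of free monads. By Lemma~\ref{lem:normalize} there is an adjoint over $\bbC_0$, and it restricts to $\bbH(\catK)$. Conversely, suppose that $\bbH(\catK)$ admits the construction of free monads. Every conjoint in a framed bicategory is a right adjoint in $\catK$. So Lemma~\ref{lem:rigid}(v), applied to $\bbH(\catK)$, verifies the condition of Theorem~\ref{thm:normal}(i), and $U$ has a vertical left adjoint.

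In (ii), sufficiency is Theorem~\ref{thm:restr}. For necessity, take an adjoint over $\bbC_0$. In case (a), all horizontal maps are rigid by Lemma~\ref{lem:rigid}(vi). In case (b), they are rigid by items (i), (iv) and (v) of the same lemma. In both cases there is an adjoint over $\bbC$, and Theorem~\ref{thm:list} shows that $\catK$ admits the construction of free monads.

In case (c), suppose only that $U_0$ has a left adjoint, which is certainly so when $U$ has one. By Lemma~\ref{lem:normalize}, each $\catK(Y,Y)$ has free monoids. By Lemma~\ref{lem:kelly}, $\catK$ admits the construction of free monads. This completes the proof of (ii) and also proves (iii).
\end{proof}

\end{document}
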